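\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Discrete Minimizers of the Causal Action]{The Causal Action Principle: Existence of Discrete Minimizers and Absence of Smooth Light Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\NN}{{\mathcal{N}}}
\renewcommand{\H}{\mathscr{H}}
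\newcommand{\F}{{\mathscr{F}}}
\newcommand{\G}{{\mathscr{G}}}
\newcommand{\Res}{{\mathscr{R}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We prove that the causal action principle has minimizers with finite support, for every finite dimension of the Hilbert space. This holds for the reduced principle in spin dimension one, and in every spin dimension if the admissible operators satisfy a non-resonance condition, as is the case for generic prescribed eigenvalues. Every minimizer is then a mixture of finitely supported minimizers, and up to null sets its causal structure is that of a countable graph. Without the non-resonance condition, there is a minimizer which is discrete away from the resonant operators. We finally show, in every spin dimension and with no condition on the eigenvalues, that a minimizing spacetime cannot be a smooth manifold with light cones. For real analytic spacetimes, this result extends to infinite-dimensional Hilbert spaces and infinite total volume.
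\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{secintro}
The theory of causal fermion systems describes spacetime as the support~$M$ of a measure~$\rho$ on a set~$\F$ of linear operators (see~\S\ref{secphys} and the textbooks~\cite{cfs, intro}). The operators act on a Hilbert space of dimension~$f$, and each has at most~$n$ positive and at most~$n$ negative eigenvalues, where~$n$ is the {\em{spin dimension}}. The measure is required to minimize the {\em{causal action}}
\[ \Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \]
under suitable constraints. Nothing in this formulation decides whether~$M$ is a continuum or a discrete set. One of the motivations of the theory is the expectation that minimizing the action makes spacetime discrete on a microscopic scale. The purpose of this paper is to prove results of this kind for general~$n$ and~$f$.

We first recall what is known. Finster~\cite{continuum} proved that minimizers exist if~$f$ is finite. Finster and Langer~\cite{noncompact} extended the existence theory to causal variational principles of infinite volume on $\sigma$-locally compact spaces, and Langer~\cite{langer} treated spaces which are not locally compact. These compactness arguments do not reveal the structure of the support. Its study was begun by Finster and Schiefeneder~\cite{support}. For a class of Lagrangians modelled on spin dimension one, they showed that the support is either completely timelike or has empty interior. For the simplest case, the variational principle on the sphere ($n=1$, $f=2$, prescribed eigenvalues), they conjectured on numerical grounds that there is always a minimizer with finite support~\cite[Conjecture~2.1]{support}. B\"auml, Finster, Schiefeneder and von der Mosel~\cite{sphere} bounded the Hausdorff dimension of the support on the sphere, and they pointed out the physical interest of a general discreteness result. Bernard and Finster~\cite{lagrange} derived the first and second variations for general~$n$ and~$f$. None of these results excludes a smooth spacetime of positive codimension in~$\F$ for general~$n$ and~$f$, and this is the situation of interest in physics.

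Our results involve the following notion. Apart from a convention concerning the eigenvalue zero, an operator is {\em{resonant}} if it has two eigenvalues~$\nu$ and~$-\nu$ (see Definition~\ref{defres}). We prove three statements.
\begin{itemize}[leftmargin=2.5em]
\item[(A)] {\em{Finite minimizers exist}} (Theorem~\ref{thmmain}). Let~$f<\infty$. If the admissible operators are non-resonant, then there is a minimizer with finite support, and every minimizer is a mixture of such minimizers. This applies to the reduced causal action principle in spin dimension one, to generic prescribed eigenvalues in every spin dimension, and to operators with one positive and one negative eigenvalue of multiplicity~$n$. In general, there is a minimizer which is discrete away from the resonant operators.
\item[(B)] {\em{Every minimizer has a discrete causal structure}} (Theorem~\ref{thmcells}). For~$f<\infty$, the non-resonant part of spacetime splits into countably many cells. Up to null sets, whether two points are spacelike separated depends only on their cells.
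\item[(C)] {\em{No minimizer has smooth light cones}} (Theorem~\ref{thmcones}). In a Lorentzian manifold, a world line enters the light cone of some point at every instant. In a minimizing spacetime, the instants at which a smooth curve does so are nowhere dense. This holds for all~$n$ and all~$f<\infty$, whether or not there are resonances. For real analytic curves it also holds if~$f$ and the total volume are infinite.
\end{itemize}
In~(A) one cannot claim that all minimizers are discrete, because for every~$f>n$ there are examples with continuous support (Proposition~\ref{prpcont}). We also point out what is left open. For~$n \geq 2$ and unrestricted eigenvalues, we do not know whether the resonant part of a minimizer can be made discrete.

The main difficulty is that the Lagrangian involves the absolute values of the eigenvalues of the non-selfadjoint operator~$xy$. It is not smooth, and as a kernel it has neither finite rank nor a sign. The way out is to use only its behavior near the diagonal. Near a non-resonant point of the diagonal, the Lagrangian is a polynomial. A small piece of the measure therefore enters the action only through finitely many moments and through one further linear functional, which describes its interaction with all the other pieces. Replacing the pieces one after the other gives~(A). For~(B) and~(C) we use that, for a minimizer, the second variation transports information from the diagonal to all of~$M \times M$. At resonant points, the necessary regularity on the diagonal comes from the observation that, for a curve~$\gamma$ in~$\F$, the product~$\gamma(u+h)\, \gamma(u-h)$ becomes selfadjoint for imaginary~$h$.

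Several ingredients are taken from earlier work. Replacing a measure by a finite one with the same moments goes back to Tchakaloff~\cite{tchakaloff} (see also~\cite{karr}). Bilyk, Glazyrin, Matzke, Park and Vlasiuk~\cite{bilyk} used this idea to construct discrete minimizers of energies on spheres. Park~\cite{park} recently combined it with rank bounds on the support, for potentials which are functions of a scalar product. Thus, although~(A) contains~\cite[Conjecture~2.1]{support}, we claim no priority for the sphere. In spin dimension one, the polynomial form of the Lagrangian on timelike sets is used in~\cite{support, sphere}. Positivity of the Lagrangian as a kernel on~$M$ is due to~\cite{support, lagrange}, and in~\cite{support} it is already set against the non-smoothness of the Lagrangian. That a positive kernel inherits regularity from the diagonal is classical.

The paper is organized as follows. Section~\ref{secbackground} contains the physical motivation (\S\ref{secphys}) and the definitions (\S\ref{seccap}). In Section~\ref{secsigma} we introduce the replacement method (\S\ref{secreplace}) and obtain discrete minimizers in the setting of~\cite{noncompact} (\S\ref{secsigmamin}). In Section~\ref{secdiscrete} we analyze the causal Lagrangian near the diagonal (\S\ref{secdiag}), discretize general measures (\S\ref{secconstruct}) and prove~(A) (\S\ref{secfinite}). In Section~\ref{seccausal} we consider second variations (\S\ref{secsecond}) and prove~(B) (\S\ref{seccells}) and~(C) (\S\ref{secprep} and~\S\ref{seccones}). Appendix~\ref{appex} provides two examples which show the limits of~(A).

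\section{Physical Background and Mathematical Preliminaries} \label{secbackground}
\subsection{Physical Context and Motivation} \label{secphys}
This subsection is not needed for the proofs. The causal action was first proposed for a spacetime consisting of finitely many points~\cite{pfp}, as a way to avoid the ultraviolet divergences of quantum field theory. The later formulation with measures dropped the assumption of discreteness. It includes the finite systems, as well as systems built from Dirac wave functions on a Lorentzian manifold, for which~$n=2$. The question is then whether the larger class of measures leads to a smaller action. In the cases covered by~(A), it does not. The minimum is attained by a finite system, so that the minimal action among weighted counting measures with~$N$ points, as studied numerically in~\cite{support, numerics}, is the exact minimum once~$N$ is large enough.

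Result~(C) concerns the opposite possibility. It shows that a smooth Lorentzian spacetime can describe a minimizer with~$f<\infty$ only approximately. This is compatible with the continuum limit of~\cite{cfs}, which is an effective description on large scales. Our theorem makes no statement on measures which are merely critical points of the action.

\subsection{The Causal Action Principle} \label{seccap}
Let~$\H$ be a separable complex Hilbert space of dimension~$f \leq \infty$, and let~$n \in \N$. We denote by~$\F$ the set of selfadjoint operators of finite rank which, counting multiplicities, have at most~$n$ positive and at most~$n$ negative eigenvalues. For operators, $\|.\|$ always is the Hilbert-Schmidt norm. With this norm~$\F$ is a complete separable metric space, and it is locally compact if~$f<\infty$. Unless stated otherwise, measures are positive, locally finite Borel measures; they are then inner regular. We write~$M := \supp \rho$.

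For~$x,y \in \F$ we let~$\lambda_1, \ldots, \lambda_{2n}$ be the non-zero eigenvalues of~$xy$, counted with algebraic multiplicities and completed by zeros. The {\em{spectral weight}} and the {\em{Lagrangian}} are
\[ |xy| = \sum_{i=1}^{2n} |\lambda_i| \:, \qquad
\L(x,y) = \sum_{i=1}^{2n} |\lambda_i|^2 - \frac{|xy|^2}{2n} = \frac{1}{4n} \sum_{i,j=1}^{2n} \big( |\lambda_i| - |\lambda_j| \big)^2 \:. \]
The points~$x$ and~$y$ are {\em{spacelike}} separated if all~$|\lambda_i|$ coincide, i.e.\ if~$\L(x,y)=0$. We set
\[ \Sact(\rho) = \iint \L(x,y)\: d\rho(x)\, d\rho(y) \:, \qquad \T(\rho) = \iint |xy|^2\: d\rho(x)\, d\rho(y) \:, \]
and for~$\kappa \geq 0$ we write~$\L_\kappa(x,y) = \L(x,y) + \kappa\, |xy|^2$ and~$\Sact_\kappa = \Sact + \kappa \T$.

Let~$e_j(x,y)$ be the $j^\text{th}$ elementary symmetric function of the~$\lambda_i$. By Newton's identities, it is a polynomial in the traces~$\tr((xy)^m)$. Hence it is a continuous real polynomial in~$(x,y)$, and~$e_j(x,y)=e_j(y,x)$. In particular, the family of eigenvalues is invariant under complex conjugation. The kernels~$\L$ and~$|xy|^2$ are symmetric, continuous and homogeneous of degree two in each argument. They satisfy
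\beq \label{bounds}
0 \leq \L(x,y) \leq |xy|^2 \:, \qquad |\tr(xy)| \leq |xy| \leq \|x\|\, \|y\| \:,
\eeq
where the last estimate follows from Weyl's inequality. If~$f<\infty$, then
\beq \label{moment}
\Big( \int_\F \|x\|^2\: d\rho(x) \Big)^2 \leq f^2\; \T(\rho) \:.
\eeq
Indeed, by monotone convergence we may assume that~$M$ is compact. The operator~$X = \int x \otimes x\, d\rho$ satisfies~$\|X\|^2 = \iint (\tr xy)^2 \leq \T(\rho)$. The integral in~\eqref{moment} is the scalar product of~$X$ with the flip operator on~$\H \otimes \H$, whose norm is~$f$.

We consider the following versions of the causal action principle. A measure is {\em{normalized}} if~$\rho(\F)=1$, and~$\G$ denotes a non-empty set of admissible operators.
\begin{itemize}[leftmargin=3em]
\item[(I)] {\em{The constrained principle}} ($f<\infty$). Minimize~$\Sact$ among normalized measures with~$\T \leq C$, imposing either the trace constraint~$\int \tr x\, d\rho = c \neq 0$ or the identity constraint~$\int x\, d\rho = 1$. Here we assume that~$f \geq 2n$ and that the constraints can be satisfied. Then minimizers exist by~\cite[Theorem~2.3]{continuum}.
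\item[(II)] {\em{The reduced principle}} ($f<\infty$, $\kappa>0$). Minimize~$\Sact_\kappa$ among normalized measures on a closed subset~$\G$ of~$\F_1 := \{x \in \F \,|\, \tr x = 1\}$. The standard choice is~$\G=\F_1$ (see~\cite[\S6.1]{flows}).
\item[(III)] {\em{The compact setting}} ($f<\infty$, $\kappa \geq 0$). Minimize~$\Sact_\kappa$ among normalized measures on a compact set~$\G \subset \F$. The standard choice is~$\kappa=0$, with~$\G$ the set of all operators with prescribed eigenvalues (see~\cite{continuum, support}).
\item[(IV)] {\em{Infinite volume}} ($f \leq \infty$, $\kappa>0$). A minimizer is a measure on a closed set~$\G \subset \F$ such that~$\L_\kappa(x,.)$ is integrable for all~$x \in M$, and which minimizes~$\Sact_\kappa$ under variations of compact support.
\end{itemize}
The last condition is understood as in~\cite[Definition~4.8]{noncompact}. A {\em{variation of compact support}} is a measure~$\rho+\mu \geq 0$, where~$\mu$ is a compactly supported signed measure of total mass zero. The corresponding change of the action of a kernel~$\K$ is defined as
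\beq \label{diff}
2 \iint \K(x,y)\: d\rho(y)\, d\mu(x) + \iint \K(x,y)\: d\mu(y)\, d\mu(x) \:,
\eeq
and it is required to be non-negative whenever it is defined. Minimizers under variations of finite volume have this property.

For~$x \in \F$ we denote the positive eigenvalues of~$x$ by~$\nu^+_1 \geq \cdots \geq \nu^+_n$ and those of~$-x$ by~$\nu^-_1 \geq \cdots \geq \nu^-_n$, completing both lists by zeros. These numbers depend continuously on~$x$.

\begin{Def} \label{defres}
An operator~$x \in \F$ is {\bf{resonant}} if~$\nu^+_i = \nu^-_j$ for some~$i$ and~$j$. The closed set of all resonant operators is denoted by~$\Res$.
\end{Def} \noindent
An operator of rank~$2n$ is resonant if and only if two of its non-zero eigenvalues add up to zero. For~$n=1$, the resonant operators are precisely those of trace zero.

\section{Lagrangians of Locally Finite Rank on $\sigma$-Locally Compact Spaces} \label{secsigma}
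\subsection{Basic Definitions and the Replacement Step} \label{secreplace}
In this section, $X$ is a second-countable, locally compact Hausdorff space. A {\em{kernel}} is a continuous symmetric function~$\K : X \times X \rightarrow \R^+_0$.

\begin{Def}
A kernel~$\K$ has {\bf{finite rank}} on a set~$C \subset X$ if there is a finite-dimensional space~$P$ of continuous functions on~$C$ with~$\K|_{C \times C} \in P \otimes P$. It has {\bf{locally finite rank}} if every point has a neighborhood on which it has finite rank.
\end{Def} \noindent
This is a condition near the diagonal only. An example on~$\R^d$ is~$\max(0, 1-|x-y|^2)$.

\begin{Lemma} \label{lemmareplace}
Let~$\K_1, \ldots, \K_m$ be kernels and~$C \subset X$ compact. Let~$P$ be a finite-dimensional space of continuous functions on~$C$ which contains the constants, and assume that~$\K_a|_{C \times C} \in P \otimes P$ for all~$a$. Let~$\rho = \sigma + \omega$ be a sum of two measures such that~$\supp \omega \subset C$ and the functions~$V_a := \int \K_a(.,y)\, d\sigma(y)$ are finite and continuous on~$C$. Denote by~$\Omega$ the set of all measures~$\omega'$ on~$C$ with
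\[ \int p\: d\omega' = \int p\: d\omega \qquad \text{for all~$p \in P \cup \{V_1, \ldots, V_m\}$}\:. \]
Then~$\Omega$ is convex and weakly compact, and its extreme points are supported at no more than~$\dim P + m$ points. For every~$\omega' \in \Omega$, passing from~$\rho$ to~$\sigma + \omega'$ changes none of the~$m$ actions.
\end{Lemma}
\begin{proof}
The set~$\Omega$ is convex and weakly closed, and its elements have the same total mass. Hence it is weakly compact. Let~$D = \dim P + m$. If the support of~$\omega' \in \Omega$ has more than~$D$ points, then there are~$D+1$ disjoint Borel sets of positive measure. A non-trivial linear combination~$\psi$ of their characteristic functions satisfies~$\int p\, \psi\, d\omega'=0$ for all the above functions~$p$. Thus~$(1 \pm t \psi)\, \omega' \in \Omega$ for small~$t$, and~$\omega'$ is not extreme.

For~$\mu = \omega'-\omega$, the expression~\eqref{diff} equals
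\[ 2 \int V_a\: d\mu + \iint \K_a\: d\omega'\, d\omega' - \iint \K_a\: d\omega\, d\omega \:. \]
The first term vanishes. The other two cancel, because they depend only on the integrals of the functions in~$P$.
\end{proof}

We apply this lemma iteratively. Let~$(C_i)_{i \geq 1}$ be a finite or countable family of compact subsets of~$M$ on each of which the kernels have finite rank. Let~$\omega_i$ be the restriction of~$\rho$ to~$C_i \setminus (C_1 \cup \cdots \cup C_{i-1})$, and let~$\omega_0$ be its restriction to the complement of all the~$C_i$. Starting from~$\rho^{(0)}=\rho$, we set
\beq \label{iterate}
\rho^{(k)} = \omega_0 + \sum_{i=1}^k \omega'_i + \sum_{i>k} \omega_i \:, \qquad\quad \rho' = \omega_0 + \sum_{i \geq 1} \omega_i' \:.
\eeq
Here~$\omega'_k$ is an extreme point of the set~$\Omega$ for~$C=C_k$, $\omega=\omega_k$ and~$\sigma = \rho^{(k-1)} - \omega_k$. It exists by the Krein-Milman theorem. The continuity of the functions~$V_a$ will be verified in each application.

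\subsection{Existence of Discrete Minimizers under Variations of Compact Support} \label{secsigmamin}
A kernel~$\K$ has {\em{compact range}} if for every compact~$C \subset X$ there is a compact~$C' \subset X$ such that~$\K$ vanishes on~$C \times (X \setminus C')$. For a kernel of compact range which is strictly positive on the diagonal, Finster and Langer constructed a non-zero minimizer under variations of compact support~\cite[Theorem~4.9 and Lemma~A.1]{noncompact}.

\begin{Thm} \label{thmsigma}
Assume that the kernel~$\K$ has compact range and locally finite rank, and that it is strictly positive on the diagonal. Then there is a non-zero minimizer under variations of compact support whose support has no accumulation point.
\end{Thm}
\begin{proof}
Let~$\rho$ be a non-zero minimizer. We cover~$M$ by a locally finite family of compact sets~$C_i \subset M$ on which~$\K$ has finite rank. Since~$\K$ has compact range, the function~$\int \K(.,y)\, d\sigma(y)$ is continuous for every measure~$\sigma$. Thus~\eqref{iterate} applies. The measure~$\rho'$ is non-zero, and its support has no accumulation point. Each~$\rho^{(k)}$ is a variation of~$\rho$ of compact support with unchanged action, and is therefore a minimizer.

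Let~$\rho'+\mu$ be a variation of compact support and~$C = \supp \mu$. For large~$k$, the measures~$\rho^{(k)}$ and~$\rho'$ agree on~$C \cup C'$. Hence~$\rho^{(k)}+\mu \geq 0$, and~\eqref{diff} takes the same value for~$\rho'$ as for~$\rho^{(k)}$. This value is non-negative.
\end{proof}

\section{Discrete Minimizers of the Causal Action} \label{secdiscrete}
\subsection{The Lagrangian near the Diagonal} \label{secdiag}
We return to the setting of~\S\ref{seccap}. The next lemma is a version of Krein's principle that eigenvalues of definite type remain real under perturbations (see~\cite{GLR}). Some care is needed because the rank is not locally constant.

\begin{Lemma} \label{lemmapoly}
Every~$x_0 \in \F \setminus \Res$ has a neighborhood~$U$ in~$\F$ such that, for all~$x,y \in U$, the eigenvalues of~$xy$ are real and non-negative. Consequently,
\beq \label{poly}
|xy|^2 = (\tr xy)^2 \quad \text{and} \quad \L(x,y) = \tr \big( (xy)^2 \big) - \frac{1}{2n}\, (\tr xy)^2 \qquad \text{on~$U \times U$}\:.
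\eeq
\end{Lemma}
\begin{proof}
The numbers~$\nu^+_n(x_0)$ and~$\nu^-_n(x_0)$ are not both zero. Changing the sign of all operators if necessary, we may assume that~$b := \nu^-_n(x_0)/2>0$. Then every negative eigenvalue of an operator in~$\F$ close to~$x_0$ is at most~$-b$.

If the claim is false, there are sequences~$x, y \rightarrow x_0$ (we omit the index) and vectors~$v \neq 0$ with~$xyv = \lambda v$ and~$\lambda \notin [0, \infty)$. The vector~$w := yv$ is non-zero, and
\beq \label{krein}
yx\,w = \lambda w \:, \qquad \la w \,|\, x w \ra = \lambda\, \la v \,|\, y v \ra \:.
\eeq
The two scalar products are real, and they cannot both be positive. Interchanging~$x$ and~$y$ and replacing~$v$ by~$w$ if necessary, we arrange that~$\la v | y v \ra \leq 0$. We normalize~$\|w\|=1$ and pass to a subsequence with~$\lambda \rightarrow a$. Then~$(x_0^2-a)\, w \rightarrow 0$, so that~$a$ lies in the spectrum of~$x_0^2$.

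Suppose that~$a>0$. As~$x_0$ is not resonant, exactly one of the numbers~$\pm \sqrt{a}$ is an eigenvalue of~$x_0$; we call it~$\nu$. Since~$x_0+\nu$ is invertible, it follows that~$(x_0-\nu)\, w \rightarrow 0$ and~$\la w | x w \ra \rightarrow \nu \neq 0$. By~\eqref{krein}, $\lambda$ is eventually real, and hence positive. This is a contradiction.

Suppose that~$a=0$. Then~$x_0 w \rightarrow 0$, and therefore~$yw \rightarrow 0$. We decompose~$y = y_+ - y_-$ into its positive and negative parts. The non-zero eigenvalues of~$y_-$ are at least~$b$. Using that~$\la v | yv \ra \leq 0$, we obtain
\[ \|y_+ v\|^2 \leq \|y\|\, \la v | y_+ v \ra \leq \|y\|\, \la v | y_- v \ra \leq \frac{\|y\|}{b}\: \|y_- v\|^2 \:. \]
Since~$\|y_+v\|^2 + \|y_- v\|^2 = \|w\|^2 = 1$, the norm of~$y_- v$ is bounded away from zero. So is~$\|yw\| \geq \|y_-^2 v\| \geq b\, \|y_- v\|$, which is again a contradiction.
\end{proof}

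\subsection{Construction of a Discrete Measure} \label{secconstruct}
In the remainder of this section, $f$ is finite. The following theorem holds for all measures, not only for minimizers. We call two measures {\em{equivalent}} if they give the same values to~$\Sact$ and~$\T$, and the same integral to every polynomial in~$x$ of degree at most two. A measure~$\rho$ is a {\em{mixture}} of the measures in a weakly compact set~$\mathfrak{E}$ if~$\rho = \int_{\mathfrak{E}} \rho'\, d\pi(\rho')$ for a normalized measure~$\pi$ on~$\mathfrak{E}$.

\begin{Thm} \label{thmdiscrete}
Let~$\rho$ be a normalized measure on~$\F$ with~$\T(\rho)<\infty$.
\begin{itemize}[leftmargin=2em]
\item[\rm{(a)}] There is an equivalent measure~$\rho'$ on~$M$ which agrees with~$\rho$ on~$\Res$, and whose support has no accumulation point outside~$\Res$.
\item[\rm{(b)}] For every compact set~$C \subset \F \setminus \Res$ there is an integer~$N$, independent of~$\rho$, with the following property. If~$M \subset C$, then~$\rho$ is a mixture of equivalent measures on~$M$, each supported at no more than~$N$ points.
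\end{itemize}
\end{Thm}
\begin{proof}
(a) By Lemma~\ref{lemmapoly}, the open set~$\F \setminus \Res$ is the union of a family of compact sets, locally finite in~$\F \setminus \Res$, on each of which~\eqref{poly} holds. Let~$C_i$ be their intersections with~$M$. We apply~\eqref{iterate} to the kernels~$\L$ and~$|xy|^2$, taking for~$P$ the polynomials of degree at most two. The second moment~$\int \|x\|^2\, d\rho$ is finite by~\eqref{moment}, and it is preserved in each step. Thus the functions~$V_a$ are continuous by~\eqref{bounds} and dominated convergence. Each~$\rho^{(k)}$ is equivalent to~$\rho$, and each~$\omega_i'$ is supported at no more than
\[ D := \binom{f^2+2}{2} + 2 \]
points. Moreover,
\[ \int \big( 1+\|x\|^2 \big)\: d \big| \rho' - \rho^{(k)} \big| \leq 2 \sum_{i>k} \int \big( 1+\|x\|^2 \big)\: d\omega_i \;\longrightarrow\; 0 \qquad \text{as~$k \rightarrow \infty$}\:. \]
In view of~\eqref{bounds}, the measure~$\rho'$ is also equivalent to~$\rho$. The statement on its support follows from local finiteness.

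(b) We cover~$C$ by a finite number~$L$ of compact sets on which~\eqref{poly} holds, and set~$N=LD$. The iteration now ends after~$L$ steps. The set~$\mathfrak{E}$ of measures on~$M$ which are equivalent to~$\rho$ and supported at no more than~$N$ points is weakly compact. It contains every possible outcome~$\rho^{(L)}$. By the Krein-Milman theorem, each~$\rho^{(k-1)}$ lies in the closed convex hull of its possible successors~$\rho^{(k)}$. Hence~$\rho$ lies in the closed convex hull of~$\mathfrak{E}$. Every point of the closed convex hull of a compact set is the barycenter of a normalized measure on that set~\cite[Proposition~1.2]{phelps}.
\end{proof}

\subsection{Existence of Minimizers with Finite Support} \label{secfinite}
In order to apply part~(b), we need minimizers with compact support. The next proposition is the analog for the reduced principle of~\cite[Theorem~2.3]{continuum} and~\cite[\S3.6]{lagrange}. We include a proof, based on the moment measures of~\cite{continuum}, because we allow for a general set~$\G$.

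\begin{Prp} \label{prpcompact}
The reduced principle~{\rm{(II)}} has a minimizer, and every minimizer has compact support.
\end{Prp}
\begin{proof}
Let~$B$ be the closure of~$\{x/\|x\| \,|\, x \in \G\}$ and~$B_+ = \{p \in B \,|\, \tr p > 0\}$. The set~$B$ is compact, and~$p \mapsto p/\tr p$ is a homeomorphism from~$B_+$ to~$\G$. We push the measure~$\|x\|^2\, d\rho$ forward under the inverse mapping. This identifies the normalized measures on~$\G$ of finite second moment with the finite measures~$\m$ on~$B_+$ which satisfy~$\int (\tr p)^2\, d\m=1$. By homogeneity, $\Sact_\kappa(\m) = \Sact_\kappa(\rho)$. We minimize~$\Sact_\kappa$ among all measures on~$B$ subject to this constraint. By~\eqref{moment}, a minimizing sequence has bounded total mass, so a subsequence converges weakly to a minimizer. Restricting it to~$B_+$ preserves the constraint and does not increase the action. This proves existence.

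Let~$\rho$ be a minimizer. The function~$V(x) = \int \L_\kappa(x,y)\, d\rho(y)$ is continuous on~$\F$ and homogeneous of degree two. The variations~$(1+t\psi)\, \rho$ with~$\psi$ bounded and~$\int \psi\, d\rho=0$ show that~$V$ is constant on~$M$. Suppose that there are~$x_k \in M$ with~$\|x_k\| \rightarrow \infty$. We may assume that~$x_k/\|x_k\| \rightarrow p$. Then~$V(p)=0$, and~\eqref{bounds} yields~$\tr(py)=0$ for all~$y \in M$. Taking~$y=x_k$, dividing by~$\|x_k\|$ and passing to the limit, we get~$\|p\|^2=0$, a contradiction.
\end{proof}

\begin{Thm}[\textbf{Existence of discrete minimizers}] \label{thmmain}
Let~$n$ be arbitrary and~$f<\infty$.
\begin{itemize}[leftmargin=2.5em]
\item[\rm{(i)}] Consider the principle~{\rm{(II)}} or~{\rm{(III)}}, and assume that~$\G \cap \Res = \varnothing$. Then there is a minimizer with finite support. Moreover, every minimizer is a mixture of minimizers supported at a bounded number of points.
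\item[\rm{(ii)}] For~$n=1$, the principle~{\rm{(I)}} with the trace constraint has a minimizer whose support has no accumulation point. Every minimizer with compact support is a mixture of minimizers with finite support.
\item[\rm{(iii)}] In general, each of the principles~{\rm{(I)}}, {\rm{(II)}} and~{\rm{(III)}} has a minimizer whose support has no accumulation point outside~$\Res$.
\end{itemize}
\end{Thm}
\begin{proof}
Minimizers exist in all three cases (for~(III) by weak compactness), and~$\T$ is finite for each of them. A measure which is equivalent to a minimizer~$\rho$ and supported in~$M$ satisfies the same constraints, and so it is again a minimizer. Therefore, (i) and~(iii) follow from Theorem~\ref{thmdiscrete} and Proposition~\ref{prpcompact}.

For~(ii) it suffices to show that the trace equals~$c$ on~$M$, because then~$M \cap \Res = \varnothing$. This is known (see~\cite[Proposition~1.4.1]{cfs}), and the argument is short. For~$n=1$ we have~$\L(x,x)>0$ whenever~$\tr x \neq 0$, so that~$\Sact(\rho)>0$. Let~$A = \int (\tr x)^2\, d\rho \geq c^2$, and let~$\tilde{\rho}$ be the push-forward of~$A^{-1} (\tr x)^2\, d\rho$ under~$x \mapsto c\,x/\tr x$. This measure is normalized and satisfies the trace constraint. By homogeneity, $\Sact(\tilde{\rho}) \leq (c^2/A)^2\, \Sact(\rho)$, and likewise for~$\T$. Minimality gives~$A=c^2$, which means that the trace is constant on~$M$.
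\end{proof}

The assumption in~(i) holds in the following cases.
\begin{itemize}[leftmargin=2em]
\item The standard reduced principle, $\G=\F_1$, in spin dimension one.
\item Prescribed eigenvalues in any spin dimension, provided that the parameters~$\nu^\pm_i$ avoid the~$n^2$ hyperplanes~$\nu^+_i=\nu^-_j$. This includes the sphere and the flag manifolds considered in~\cite{support}.
\item The reduced principle in any spin dimension on the set~$\G$ of all~$x \in \F_1$ with~$\nu^+_1 = \cdots = \nu^+_n$ and~$\nu^-_1 = \cdots = \nu^-_n$, where~$\nu^+_i - \nu^-_j = 1/n$. This is the eigenvalue pattern of the Dirac spheres in~\cite{numerics}.
\end{itemize}

\begin{Corollary}
Let~$f \geq 2n$, and let~$E$ be a compact semialgebraic set of non-resonant eigenvalue lists~$(\nu^\pm_i)$. Then the minimum of~$\Sact_\kappa$ for prescribed eigenvalues is a semialgebraic function of the eigenvalues and~$\kappa$ on~$E \times \R^+_0$.
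\end{Corollary}
\begin{proof}
The operators with eigenvalues in~$E$ form a compact subset of~$\F \setminus \Res$. By Theorem~\ref{thmdiscrete}~(b), it suffices to minimize over the positions and weights of~$N$ points, with~$N$ independent of the parameters. Since~$\L_\kappa$ is semialgebraic, the claim follows from the Tarski-Seidenberg theorem~\cite[\S2.2]{BCR}.
\end{proof} \noindent
For example, on the sphere the minimal action is piecewise algebraic in the parameter~$\tau$ of~\cite{support}, with finitely many pieces on every bounded interval.

\section{The Causal Structure of General Minimizers} \label{seccausal}
\subsection{Preliminaries} \label{secsecond}
We now turn to statements on all minimizers, and we again allow~$f=\infty$. Only a weak consequence of minimality will be needed. For a measure~$\rho$ on~$\F$ we set
\[ V_\Sact(x) = \int \L(x,y)\: d\rho(y) \:, \qquad V_\T(x) = \int |xy|^2\: d\rho(y) \:. \]
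A {\em{weight function}} is a bounded Borel function~$\psi$ which vanishes outside a compact set on which~$V_\T$ is bounded. Since~$V_\Sact \leq V_\T$, the changes~\eqref{diff} of~$\Sact$ and~$\T$ are finite for~$\mu = t \psi \rho$.

\begin{Def} \label{defstable}
A measure~$\rho$ is {\bf{stable}} if~$V_\T$ is finite almost everywhere, and if there are continuous functions~$c_1, \ldots, c_m$ on~$\F$ with the following property. There is no weight function~$\psi$ with~$\int c_i\, \psi\, d\rho=0$ for all~$i$ such that, for all small~$t>0$, passing from~$\rho$ to~$(1+t\psi)\, \rho$ strictly decreases both~$\Sact$ and~$\T$.
\end{Def} \noindent
Every minimizer of one of the principles~(I)--(IV) is stable: one takes for the~$c_i$ the constant function and the functions in the linear constraints. The same is true for measures which are minimizing only under small changes of the density.

The following lemma adapts the positivity results of~\cite[Corollary~3.6]{support} and~\cite[\S3.4]{lagrange} to this setting.

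\begin{Lemma} \label{lemmaphi}
Let~$\rho$ be stable. Then there are~$\alpha, \beta \geq 0$, not both zero, such that the kernel~$\K(x,y) := \alpha\, \L(x,y) + \beta\, |xy|^2$ has the representation
\beq \label{Krep}
\K(x,y) = \la \Phi(x), \Phi(y) \ra - \sum_{a=1}^q g_a(x)\, g_a(y) \qquad \text{for all~$x,y \in M$}\:.
\eeq
Here~$\Phi$ is a continuous mapping from~$M$ to a real Hilbert space, and each~$g_a$ is a finite linear combination of functions~$\K(.,z)$ with~$z \in M$.
\end{Lemma}
\begin{proof}
Let~$W_0$ be the vector space of weight functions whose integrals against~$c_1, \ldots, c_m$, $V_\Sact$ and~$V_\T$ vanish. For~$\psi \in W_0$, the changes of~$\Sact$ and~$\T$ are~$t^2 Q_\Sact(\psi)$ and~$t^2 Q_\T(\psi)$, with quadratic forms~$Q_\Sact$ and~$Q_\T$ given by the second term in~\eqref{diff}. By the theorem of Dines~\cite{dines}, the joint range of two quadratic forms on a real vector space is a convex cone in~$\R^2$. (Convexity involves only two vectors, so the dimension is irrelevant.) By stability, this cone does not meet the open negative quadrant. Separating the two cones gives~$\alpha, \beta \geq 0$, not both zero, such that~$\alpha Q_\Sact + \beta Q_\T \geq 0$ on~$W_0$.

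We claim that, for distinct points~$x_i \in M$, a matrix~$(\K(x_i, x_j))$ has at most~$m+2$ negative eigenvalues. By inner regularity, every neighborhood of~$x_i$ contains a compact set~$C_i$ of positive measure on which~$V_\T$ is bounded. The matrix of~$\alpha Q_\Sact + \beta Q_\T$ with respect to the weight functions~$\chi_{C_i}/\rho(C_i)$ tends to~$(\K(x_i, x_j))$ as the neighborhoods shrink. A negative definite subspace of dimension~$m+3$ would contain a non-zero element of~$W_0$. This proves the claim.

We regard~$\K$ as a bilinear form on the finitely supported signed measures on~$M$. It has a maximal negative definite subspace, of dimension~$q \leq m+2$. We choose a basis~$\mu_1, \ldots, \mu_q$ of this subspace with~$\K(\mu_a, \mu_b) = -\delta_{ab}$ and set~$g_a(x) = \K(\delta_x, \mu_a)$. For any~$\mu$, the measure~$\mu' = \mu + \sum_a \K(\mu, \mu_a)\, \mu_a$ is orthogonal to all~$\mu_a$. By maximality,
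\[ 0 \leq \K(\mu', \mu') = \K(\mu, \mu) + \sum_a \K(\mu, \mu_a)^2 \:. \]
Hence~$\K(x,y) + \sum_a g_a(x)\, g_a(y)$ is a continuous positive semi-definite kernel. We take for~$\Phi$ the canonical mapping to its reproducing kernel Hilbert space.
\end{proof}

From now on we fix~$\alpha$, $\beta$ and~$\K$. The next lemma expresses spacelike separation by a polynomial equation in~$\K$, $x$ and~$y$.

\begin{Lemma} \label{lemmaN}
The function
\[ \NN(x,y) := \K(x,y)^{2n} - (4n^2 \beta)^{2n}\: e_{2n}(x,y)^2 \]
satisfies~$\NN \geq (\alpha + \frac{\beta}{4n})^{2n}\, \L^{2n}$. It vanishes if and only if~$x$ and~$y$ are spacelike separated.
\end{Lemma}
\begin{proof}
Let~$A$ and~$G$ be the arithmetic and geometric means of the~$|\lambda_i|$, and let~$a$ and~$b$ be the largest and the smallest of these numbers. Replacing both~$a$ and~$b$ by~$\sqrt{ab}$ does not change~$G$. Hence~$A-G \geq (\sqrt{a}-\sqrt{b})^2/(2n)$. Moreover, $A+G \geq a/(2n)$, and thus
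\[ |xy|^2 - 4n^2 G^2 = 4n^2\, (A^2-G^2) \geq a\, \big(\sqrt{a}-\sqrt{b} \big)^2 \geq \frac{(a-b)^2}{4} \geq \frac{\L}{4n} \:. \]
It follows that~$\K - 4n^2 \beta\, G^2 \geq (\alpha + \frac{\beta}{4n})\, \L$. Since~$G^{4n} = e_{2n}^2$, we have
\[ \NN = \K^{2n} - (4n^2 \beta\, G^2)^{2n} \geq (\K - 4n^2 \beta\, G^2)^{2n} \:, \]
which proves the inequality. If~$\L=0$, then~$A=G$ and therefore~$\NN=0$.
\end{proof}

\subsection{Decomposition of Spacetime into Cells} \label{seccells}

\begin{Thm}[\textbf{Discreteness of the causal structure}] \label{thmcells}
Let~$f<\infty$, and let~$\rho$ be stable. Then, up to a null set, $M \setminus \Res$ is a countable disjoint union of Borel sets~$B_i$ such that for all~$i$ and~$j$, either every pair in~$B_i \times B_j$ is spacelike separated, or the spacelike pairs in~$B_i \times B_j$ form a null set for~$\rho \times \rho$.
\end{Thm}
\begin{proof}
We partition~$M \setminus \Res$ into countably many Borel sets~$A_k$ of finite measure on which~\eqref{poly} holds. By~\eqref{Krep}, the kernel~$\la \Phi(x), \Phi(y) \ra$ has finite rank on~$A_k$. Hence~$\Phi(A_k)$ spans a finite-dimensional space, and
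\[ \Psi_k(x) := \big( x, \Phi(x), g_1(x), \ldots, g_q(x) \big) \]
is a continuous mapping from~$A_k$ to a finite-dimensional vector space. Again by~\eqref{Krep}, the restriction of~$\NN$ to~$A_k \times A_l$ is a polynomial in~$\Psi_k(x)$ and~$\Psi_l(y)$, also if~$k \neq l$.

We call a Borel set~$B \subset A_k$ of positive measure a {\em{cell}} if every polynomial in~$\Psi_k$ which vanishes on a subset of~$B$ of positive measure vanishes on all of~$B$. Every Borel set~$A \subset A_k$ of positive measure contains a cell. Indeed, by the Hilbert basis theorem there is a minimal algebraic set~$Z$ for which~$A \cap \Psi_k^{-1}(Z)$ has positive measure, and this intersection is a cell. Therefore, a maximal family of disjoint cells is countable and covers~$M \setminus \Res$ up to a null set.

Let~$B$ and~$B'$ be cells, and suppose that~$\NN$ vanishes on a subset of~$B \times B'$ of positive measure. By Fubini's theorem, there is a set of points~$x \in B$ of positive measure for which~$\NN(x,.)$ vanishes on a subset of~$B'$ of positive measure, and hence on~$B'$. Thus for every~$y \in B'$, the function~$\NN(.,y)$ vanishes on a subset of~$B$ of positive measure, and hence on~$B$. Lemma~\ref{lemmaN} completes the proof.
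\end{proof}

\subsection{Preparatory Results on Curves} \label{secprep}
From here on, resonant points are allowed. A {\em{smooth}} or {\em{analytic curve}} is a mapping~$\gamma$ from an open interval~$I$ to~$\F$ which is~$C^\infty$ or real analytic, respectively, as a mapping to the Hilbert-Schmidt operators. Subintervals are always open and non-empty. Our goal is the following result.

\begin{Prp} \label{prpregular}
Let~$\rho$ be stable, $\gamma : I \rightarrow M$ a smooth curve and~$k \in \N$. Then there is a subinterval~$J \subset I$ such that, for every~$y \in M$, the function~$\K(\gamma(.), y)$ is of class~$C^k$ on~$J$. If~$\gamma$ is analytic, then~$J$ can be chosen such that all these functions are analytic.
\end{Prp} \noindent
The essential point is that~$J$ does not depend on~$y$. The proof will be given at the end of this subsection.

The rank of~$\gamma$ is bounded and lower semi-continuous. After shrinking~$I$, we may thus assume that it has a constant value~$r$. The case~$r=0$ is trivial. For~$r \geq 1$, the non-zero eigenvalues of~$\gamma(u+h)\, \gamma(u-h)$ are the non-zero roots of
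\beq \label{chi}
\chi(\lambda; u, h) := \sum_{j=0}^r (-1)^j\, e_j \big( \gamma(u+h), \gamma(u-h) \big)\: \lambda^{r-j} \:.
\eeq
For~$h=0$, all~$r$ roots are positive. We say that a monic polynomial whose coefficients are smooth functions of~$(u,h)$ {\em{splits formally}} if, for each~$u$, its Taylor series at~$h=0$ is a product of linear factors over the ring~$\C[[h]]$. The next lemma is a variant of Rellich's theorem on selfadjoint families~\cite{rellich}.

\begin{Lemma} \label{lemmasplit}
The polynomial~\eqref{chi} splits formally.
\end{Lemma}
\begin{proof}
We fix~$u$ and substitute~$h = i \eta$ in all Taylor series. The series
\[ A := \gamma(u+i\eta)\: \gamma(u-i\eta) \]
is a formal power series in~$\eta$ whose coefficients are selfadjoint trace class operators. Since~$\chi$ is real and even in~$h$, its Taylor series is a monic polynomial over~$\R[[\eta^2]]$. Let~$\xi_1, \ldots, \xi_r$ be its roots in the algebraically closed field of complex Puiseux series in~$\eta$. They contain no negative powers. By Newton's identities, $\sum_j \xi_j^m = \tr (A^m)$ for all~$m \geq 1$.

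Let~$p$ be a polynomial with~$p(0)=0$ whose coefficients are real Puiseux series. Then~$p(A)$ is a Puiseux series with selfadjoint coefficients. Hence the series
\beq \label{hermite}
\sum_{j=1}^r p(\xi_j)^2 = \tr \big( p(A)^2 \big)
\eeq
either vanishes or has a positive leading coefficient. Suppose that a root~$\xi$ is not real. Its conjugate~$\overline{\xi}$ is also a root. Lagrange interpolation gives a polynomial~$p$ as above with~$p(\xi)=i$ and~$p(\overline{\xi})=-i$ which vanishes at all other roots. Then~\eqref{hermite} is a negative integer, a contradiction. Thus all roots have real coefficients.

The automorphism~$\eta^a \mapsto e^{i \pi a}\, \eta^a$ of the field of Puiseux series fixes~$\R[[\eta^2]]$, and so it permutes the roots. If~$c\, \eta^a$ is a non-zero term of a root, then both~$c$ and~$c\, e^{i \pi a}$ are real. Hence~$a$ is an integer.
\end{proof}

The induction in the next proof is a standard device for choosing roots smoothly (see for example~\cite{AKLM}).

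\begin{Lemma} \label{lemmaroots}
Let~$\chi$ be a monic polynomial of degree~$r$ with smooth complex coefficients, defined near~$I \times \{0\}$, which splits formally. For every~$k \geq 0$ there are a subinterval~$J$ and smooth functions~$\zeta_1, \ldots, \zeta_r$ on a set~$J \times (-\varepsilon, \varepsilon)$ such that the roots of~$\chi$, suitably ordered, are equal to~$\zeta_j(u,h) + O(|h|^k)$, uniformly in~$u$. If the coefficients are analytic, then the~$\zeta_j$ can be chosen analytic and equal to the roots.
\end{Lemma}
\begin{proof}
We use induction on~$k$, for all degrees at once. For~$k=0$ we take~$\zeta_j=0$. For~$k \geq 1$ we choose~$u_0$ such that~$\chi(.;u_0,0)$ has the maximal number of distinct roots. Grouping the roots into clusters, we write~$\chi$ near~$(u_0,0)$ as a product of monic polynomials with smooth coefficients. By maximality, each factor has only one distinct root for~$h=0$ and~$u$ near~$u_0$. Each factor again splits formally. Since the interval may be shrunk for one factor after the other, it suffices to treat a single factor. Thus we assume that~$\chi(\lambda;u,0) = (\lambda-a(u))^r$ with a smooth function~$a$.

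For each~$u$, the Taylor series of~$\chi$ has the form~$\prod_j (\lambda - a(u) - h\, b_j)$ with~$b_j \in \C[[h]]$. Hence the coefficient of~$(\lambda-a(u))^{r-j}$ in~$\chi$ vanishes to order~$j$ at~$h=0$. Therefore,
\[ \tilde{\chi}(\lambda; u,h) := h^{-r}\, \chi \big( a(u) + h \lambda;\, u, h \big) \]
is monic with smooth coefficients, and its Taylor series is~$\prod_j (\lambda-b_j)$. The induction hypothesis gives functions~$\tilde{\zeta}_j$ with an error~$O(|h|^{k-1})$. We set~$\zeta_j = a + h\, \tilde{\zeta}_j$.

In the analytic case we extend the coefficients holomorphically. The number of distinct roots is maximal precisely where the first subdiscriminant which is not identically zero does not vanish. This subdiscriminant is a power of~$h$ times a function which does not vanish identically for~$h=0$. Thus there is a disc~$\Delta$ centered on~$I$ such that the number of distinct roots is constant on~$\Delta \times \{0<|h|<\varepsilon\}$. On this set the roots are locally holomorphic and bounded. They are therefore holomorphic functions of~$(u, h^{1/r!})$, also at~$h=0$. By formal splitting, the coefficients of the fractional powers of~$h$ vanish for real~$u$, and hence on~$\Delta$.
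\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpregular}]
We first consider one point~$z \in M$, and let~$\lambda_i(s)$ be the eigenvalues of~$\gamma(s)\, z$. Near a parameter~$s$ at which~$\lambda \prod_i (\lambda - \lambda_i(s))$ has the maximal number of distinct roots, the multiplicities are constant. Each root is then a simple root of a suitable derivative of this polynomial, and so it is smooth in~$s$. Moreover, it vanishes either identically or nowhere. Thus~$\K(\gamma(.),z)$ is smooth on a subinterval. Applying this finitely many times, we may assume that the functions~$g_a \circ \gamma$ in~\eqref{Krep} are smooth on~$I$. If~$\gamma$ is analytic, then they are analytic.

Next, $\K(\gamma(u+h), \gamma(u-h))$ is obtained by inserting the roots of~\eqref{chi} into the function
\[ \alpha \sum_{j=1}^r |\lambda_j|^2 + \Big( \beta - \frac{\alpha}{2n} \Big) \Big( \sum_{j=1}^r |\lambda_j| \Big)^2 \:, \]
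which is real analytic on~$(\C \setminus \{0\})^r$. Let~$l=k+1$ and~$\varphi = \Phi \circ \gamma$. By~\eqref{Krep} and Lemmas~\ref{lemmasplit} and~\ref{lemmaroots}, there are a bounded subinterval~$J$ and a function~$F$, smooth near~$\overline{J} \times \overline{J}$, such that
\[ \la \varphi(s), \varphi(t) \ra = F(s,t) + O \big( |s-t|^{2l} \big) \qquad \text{on~$J \times J$}\:. \]
We apply the difference operator~$\Delta_\delta^l$ of order~$l$ and step size~$\delta$ in both variables and set~$t=s$. This gives
\beq \label{finitediff}
\big\| \Delta_\delta^l\, \varphi(s) \big\|^2 \leq \delta^{2l} \sup_{J \times J} \big| \partial_s^l \partial_t^l F \big| + O \big( \delta^{2l} \big) \:.
\eeq
Hence, for every~$y \in M$, the difference quotients of order~$l$ of the continuous function~$\la \varphi(.), \Phi(y) \ra$ are uniformly bounded. Its distributional derivative of order~$l$ is therefore bounded, so that the function is of class~$C^k$. By~\eqref{Krep}, the same holds for~$\K(\gamma(.),y)$.

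If~$\gamma$ is analytic, then~$F$ is analytic and there is no error term. Now~\eqref{finitediff} holds for all~$l$ on the same interval. By Cauchy's estimates, the supremum in~\eqref{finitediff} is at most~$(C^{l+1}\, l!)^2$. Thus the $l^\text{th}$ derivative of~$\la \varphi(.), \Phi(y) \ra$ is bounded by~$\|\Phi(y)\|\, C^{l+1}\, l!$ for all~$l$, which implies analyticity.
\end{proof}

\subsection{Absence of Smooth Light Cones} \label{seccones}
For a curve~$\gamma : I \rightarrow M$ and~$y \in M$ we set
\[ Z_y := \{ s \in I \:|\: \text{$\gamma(s)$ and~$y$ are spacelike separated} \} \:. \]

\begin{Def}
A parameter~$s_0 \in I$ is a {\bf{transition point}} of~$\gamma$ if there is~$y \in M$ such that~$s_0$ is an accumulation point both of~$Z_y$ and of~$I \setminus Z_y$.
\end{Def} \noindent
For a timelike curve in Minkowski space, every parameter has the analogous property, as one sees by choosing~$y$ on the light cone of~$\gamma(s_0)$.

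\begin{Thm}[\textbf{Absence of smooth light cones}] \label{thmcones}
Let~$n$ be arbitrary, and let~$\rho$ be stable, for example a minimizer of one of the principles~{\rm{(I)--(IV)}}. Let~$\gamma : I \rightarrow M$ be a smooth curve.
\begin{itemize}[leftmargin=2em]
\item[\rm{(a)}] If~$f<\infty$ or if~$\gamma$ is analytic, then the set of transition points is nowhere dense.
\item[\rm{(b)}] In every case, the following holds for all~$s_0$ outside a meagre subset of~$I$. If~$y \in M$ and~$s_0$ is an accumulation point of~$Z_y$, then~$\L(\gamma(s),y)$ vanishes to infinite order at~$s=s_0$.
\end{itemize}
\end{Thm}
\begin{proof}
By Lemma~\ref{lemmaN}, $Z_y$ is the zero set of~$\NN_y := \NN(\gamma(.),y)$. By Proposition~\ref{prpregular}, for every~$k$, each subinterval of~$I$ contains an interval on which all the~$\NN_y$ are of class~$C^k$. If a point~$s_0$ of such an interval is an accumulation point of~$Z_y$, then Rolle's theorem and Taylor's formula yield
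\beq \label{flat}
\NN_y(s) = o \big( |s-s_0|^k \big) \:.
\eeq
The union of these intervals is open and dense. Intersecting over~$k$ and using the inequality in Lemma~\ref{lemmaN}, we obtain~(b). If~$\gamma$ is analytic, each subinterval contains an interval on which all the~$\NN_y$ are analytic. This interval contains no transition point.

It remains to prove~(a) for~$f<\infty$. Since we may restrict~$\gamma$ to any subinterval, it suffices to find one interval without transition points. The eigenvalues of~$xy$ are invariant under conjugation, so each~$|\lambda_i|$ is a root of the monic polynomial~$\prod_{j,l} (X^2 - \lambda_j \lambda_l)$. Its coefficients are real polynomials in~$(x,y)$. Sums and products of integral elements over a ring are again integral. Hence there are polynomials~$b_0, \ldots, b_d$ with~$b_d=1$ and
\beq \label{integral}
\sum_{j=0}^d b_j(x,y)\: \NN(x,y)^j = 0 \qquad \text{for all~$x,y \in \F$}\:.
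\eeq
As~$f$ is finite, the smooth functions~$b_j(\gamma(.),y)$ with~$0 \leq j \leq d$ and~$y \in M$ span a finite-dimensional space~$W$.

Among all~$k \in \N$ and~$s_1 \in I$, we choose a pair for which the functionals~$w \mapsto w^{(i)}(s_1)$ with~$0 \leq i \leq k$ span a subspace of~$W^*$ of maximal dimension. A basis selected from these functionals stays linearly independent for~$s$ in an interval~$J$ around~$s_1$. By maximality, the functional~$w \mapsto w^{(k+1)}(s)$ is a linear combination of this basis, with coefficients which are smooth in~$s$. Thus all~$w \in W$ solve the same linear differential equation of order~$k+1$ on~$J$. In particular,
\beq \label{unique}
\text{if~$w \in W$ and~$w(s_0) = \cdots = w^{(k)}(s_0) = 0$ for some~$s_0 \in J$, then~$w|_J=0$}\:.
\eeq
We shrink~$J$ such that all the~$\NN_y$ are of class~$C^k$ on~$J$.

Suppose that~$s_0 \in J$ is a transition point, with corresponding~$y \in M$. Let~$j$ be the smallest index for which~$w := b_j(\gamma(.),y)$ does not vanish identically on~$J$. For~$s \in J \setminus Z_y$ we divide~\eqref{integral} by~$\NN_y(s)^j$ and obtain
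\[ w(s) = - \sum_{i>j} b_i \big( \gamma(s),y \big)\: \NN_y(s)^{i-j} \:. \]
By~\eqref{flat}, it follows that~$w(s) = o(|s-s_0|^k)$ along a sequence of points~$s \neq s_0$ tending to~$s_0$. Since~$w$ is smooth, its derivatives up to order~$k$ vanish at~$s_0$. This contradicts~\eqref{unique}.
\end{proof}

We conclude by stating the consequence for manifolds.

\begin{Corollary}
Let~$\rho$ be stable, let~$U$ and~$U'$ be manifolds, and let~$F : U \rightarrow M$ and~$F' : U' \rightarrow M$ be smooth mappings. If~$f=\infty$, assume that~$U$ and~$F$ are analytic. Then there is no function~$\Gamma \in C^1(U \times U')$ with the following two properties:
\begin{itemize}[leftmargin=2.5em]
\item[\rm{(i)}] The points~$F(p)$ and~$F'(p')$ are spacelike separated if~$\Gamma(p,p')<0$, and they are not spacelike separated if~$\Gamma(p,p')>0$.
\item[\rm{(ii)}] The function~$\Gamma$ has a zero at which its differentials with respect to~$p$ and with respect to~$p'$ are both non-zero.
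\end{itemize}
\end{Corollary}
\begin{proof}
Suppose that~$\Gamma$ exists. We choose coordinate lines~$p(s)$ and~$p'(t)$ through the zero in~(ii) along which~$\Gamma$ has non-zero derivatives. By the implicit function theorem, for every~$s_0$ in an interval there is~$t_0$ such that~$\Gamma(p(.), p'(t_0))$ changes sign at~$s_0$. All these~$s_0$ are transition points of the curve~$F \circ p$, in contradiction to Theorem~\ref{thmcones}~(a).
\end{proof} \noindent
On a Lorentzian manifold, the signed square of the geodesic distance has properties~(i) and~(ii) locally. The corollary also excludes light cones which are deformed on the regularization scale, as long as their boundary has a single regular point in the sense of~(ii).

\appendix

\section{Two Examples} \label{appex}
The first example shows that mixtures with continuous support do occur in Theorem~\ref{thmmain}. It is the usual Welch-type estimate for designs.

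\begin{Prp} \label{prpcont}
Let~$n<f<\infty$ and~$\kappa \geq 1+\frac{1}{2n}$. Consider the operators~$\pi/n$, where~$\pi$ is an orthogonal projection of rank~$n$. The unitarily invariant normalized measure on these operators minimizes the reduced principle~{\rm{(II)}} with~$\G=\F_1$.
\end{Prp}
\begin{proof}
Let~$b = \kappa - \frac{1}{2n} \geq 1$, and let~$x^\pm$ be the restrictions of~$x \otimes x$ to the symmetric and antisymmetric tensors. Then
\[ \L_\kappa(x,y) \geq \tr \big( (xy)^2 \big) + b\, (\tr xy)^2 = \sum_\pm (b \pm 1)\, \tr \big( x^\pm y^\pm \big) \:. \]
Let~$\rho$ be a normalized measure on~$\F_1$ of finite action, and set~$p = \int \|x\|^2\, d\rho \geq 1/n$. The operators~$\int x^\pm\, d\rho$ have trace~$(1 \pm p)/2$, and they act on spaces of dimension~$f(f \pm 1)/2$. The Cauchy-Schwarz inequality gives
\[ \Sact_\kappa(\rho) \geq \sum_\pm \frac{(b \pm 1)\, (1 \pm p)^2}{2 f\, (f \pm 1)} \:. \]
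The right side is increasing for~$p \geq 1/f$. For the invariant measure we have~$p=1/n$, and both estimates are equalities. Indeed, products of positive operators have non-negative eigenvalues, and the operators~$\int x^\pm\, d\rho$ are multiples of the identity by Schur's lemma.
\end{proof}

The second example shows that, for a general set~$\G$, the assumption~$\G \cap \Res = \varnothing$ in Theorem~\ref{thmmain}~(i) cannot be dropped.

\begin{Prp}
Let~$n=1$, $f=2$ and~$\kappa>0$. There is a compact set~$\G \subset \F$ containing exactly one resonant operator for which the principle~{\rm{(III)}} has no minimizer with finite support.
\end{Prp}
\begin{proof}
For~$k \in \N \cup \{\infty\}$ we set~$\varepsilon_k = 20^{-k}$, $\vartheta_k = 2^{-k}$ and~$b_k = (1+\varepsilon_k^2)^{1/2}$. With the Pauli matrices~$\sigma^i$, we define
\[ x_k = r_k\, \big( \varepsilon_k + b_k \cos \vartheta_k\: \sigma^3 + b_k \sin \vartheta_k\: \sigma^1 \big) \:, \]
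where~$r_k^{-2} = 4 \kappa + 2^{-k} d_k$ and~$d_k = (8+16 \kappa)\, b_k^2\, \varepsilon_k^2$. These operators form a compact set~$\G$, and only~$x_\infty$ is resonant. For~$j<k$, the matrix~$x_j x_k/(r_j r_k)$ has determinant one. Half its trace is
\[ 0 < \varepsilon_j \varepsilon_k + b_j b_k \cos(\vartheta_j - \vartheta_k) \leq 2 \varepsilon_j^2 + \cos \big( 2^{-j-1} \big) \leq 1 \:, \]
so both of its eigenvalues have absolute value one. Computing also the diagonal terms, we find~$\L_\kappa(x_j, x_k) = r_j^2\, r_k^2\, (4 \kappa + d_k\, \delta_{jk})$. In the variables~$m_k = r_k^2\, \rho(\{x_k\})$, the problem is to minimize the strictly convex function
\[ 4 \kappa\, \Big( \sum_k m_k \Big)^2 + \sum_k d_k\, m_k^2 \qquad \text{subject to} \qquad \sum_k r_k^{-2}\, m_k = 1 \:. \]
If~$m_k$ is proportional to~$2^{-k}$, then the gradient is proportional to~$(r_k^{-2})$. This choice is therefore the unique minimizer, and its support is infinite.
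\end{proof}

\end{document}
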